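\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{latexsym}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{note}[definition]{Note}
\newtheorem{assumption}[definition]{Assumption}

\def\K{\mathbb K}
\newcommand{\SL}{\mathfrak{sl}_2}
\newcommand{\uq}{U_q(\mathfrak{sl}_2)}
\newcommand{\Tb}{\theta^{*}}
\newenvironment{pf}[1][Proof]{\par\noindent{\it #1:}\ }{\hfill$\Box$\par\medskip}
\begin{document}

\begin{center}
{\bf BIDIAGONAL PAIRS, LEFSCHETZ GRADINGS, AND A SHORT PROOF OF THE CLASSIFICATION THEOREM}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We give a short, self-contained proof of Funk-Neubauer's classification of bidiagonal pairs by their parameter arrays. The eigenspaces of one transformation in such a pair are obtained from those of the other by applying explicit polynomials in the commutator. A comparison of the coefficients of these polynomials shows that the condition on the eigenvalues is both necessary and sufficient. No representation theory of $\SL$ or $\uq$ is needed. The proof works over every field, and it includes the case in which the base is a root of unity.

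\medskip
\noindent
{\bf AMS classification code:} Primary: 15A21; Secondary: 15A30, 17B37.
\end{abstract}

\section{Introduction}

In this paper we give a new proof of the classification of bidiagonal pairs. These are pairs of diagonalizable maps $A,\,A^*$ such that each is block bidiagonal with respect to the eigenspaces of the other, subject to a nondegeneracy condition on the commutator $C=AA^*-A^*A$ (see Definition \ref{def:bidiag}). Funk-Neubauer introduced them in \cite{FN13}, motivated by tridiagonal pairs and by the equitable presentation of $\uq$ \cite{ITW06}. His main result \cite[Theorem 5.1]{FN13} says which eigenvalues and multiplicities occur, and that these data determine the pair (see Theorem \ref{thm:class}). His work was later used to characterize $\uq$ \cite{Ter13} and to classify bidiagonal triples \cite{FN17}. We know of no earlier proof of the classification other than the original one.

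We first compare the two proofs. In \cite{FN13} the condition on the eigenvalues is deduced from a quadratic relation between $A$ and $A^*$, which is obtained by interpolation and a degree argument with primitive idempotents (Sections 7--9 there). Existence is a separate argument, with two cases according to whether a scalar $b$, the base, is $1$ or not. It uses the finite-dimensional modules for $\SL$ and $\uq$, the equitable generators, and the operator $\Omega$ of \cite{ITW06} (Sections 3, 4, 10, 13 there). We replace both arguments by the single computation in Section 6. A telescoping sum shows that the $i$th eigenspace of $A^*$ is the image of the $i$th eigenspace of $A$ under an explicit polynomial $P_i$ in $C$. The pair is bidiagonal exactly when the coefficients of $P_i$ do not depend on $i$, and this is equivalent to the condition on the eigenvalues.

The new proof also covers more. The field in \cite{FN13} is algebraically closed of characteristic zero, whereas ours is arbitrary. Moreover, for $b\neq1$ the existence proof in \cite[Section 13]{FN13} writes $b=q^{-2}$ and uses results obtained for $q$ not a root of unity, although the theorem permits $b$ to be one (see Note \ref{note:main}). This case needs no special treatment here.

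Several of our ingredients are known, and we prove all that we use. Lemma \ref{lem:flag} is the uniqueness of the monodromy filtration, with Deligne's argument \cite[1.6.1]{Del80}. It takes the place of the longer argument for \cite[Lemma 6.6]{FN13}. Lemma \ref{lem:basis} is a form of the classical primitive decomposition, and we deduce uniqueness from it as in \cite[Section 13]{FN13}. One direction of Lemma \ref{lem:raise} is \cite[Lemma 2.1]{FN13}, and Lemma \ref{lem:form} follows \cite[Lemmas 2.6, 6.7]{FN13}. Section 6 has two precedents. On finite-dimensional $\uq$-modules, a $q$-exponential of the commutator of two equitable generators carries the eigenspaces of one to those of the other \cite[Section 5]{ITW06}. The idea that two decompositions shifted by the same nilpotent map are related by a polynomial in that map appears, in other settings, in work of Bockting-Conrad \cite{BC12} and Terwilliger \cite[Section 12]{Ter15}, \cite[Section 5]{Ter21}. Our contribution is to compute the polynomials $P_i$ before imposing any recurrence on the eigenvalues, and to read off both directions of the classification from them.

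\section{Bidiagonal pairs}

This section recalls the definitions from \cite[Section 2]{FN13}. Throughout, $\K$ is any field and vector spaces are finite-dimensional over $\K$. We write $[X,Y]=XY-YX$. For a list of subspaces $\{U_i\}_{i=0}^n$ we set $U_{n+1}=0$.

\begin{definition}
\label{def:bidiag}
\rm
Let $A,\,A^*$ be diagonalizable linear transformations of a vector space $V\neq0$, and put $C=[A,A^*]$. They form a {\it bidiagonal pair} if the eigenspaces of $A$ can be listed as $\{V_i\}_{i=0}^d$, and those of $A^*$ as $\{V_i^*\}_{i=0}^{\delta}$, in such a way that:
\begin{enumerate}
\item[(i)] $A^*V_i\subseteq V_i+V_{i+1}$ for $0\le i\le d$, and $AV_i^*\subseteq V_i^*+V_{i+1}^*$ for $0\le i\le\delta$;
\item[(ii)] $C^{d-2i}$ maps $V_i$ bijectively onto $V_{d-i}$ for $0\le i\le d/2$, and $C^{\delta-2i}$ maps $V_i^*$ bijectively onto $V_{\delta-i}^*$ for $0\le i\le\delta/2$.
\end{enumerate}
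Orderings of the eigenspaces with property (i) are {\it standard}.
\end{definition}

\begin{lemma}
\label{lem:welldef}
In a bidiagonal pair the standard orderings are unique, $d=\delta$, and $\dim V_i=\dim V_i^*$ for $0\le i\le d$.
\end{lemma}

This lemma is proved in Section 5. It justifies the next definition.

\begin{definition}
\rm
Let $\theta_i$ be the eigenvalue of $A$ on $V_i$, let $\Tb_i$ be that of $A^*$ on $V_i^*$, and let $\rho_i=\dim V_i$. The {\it parameter array} of the bidiagonal pair is
\begin{equation}
\label{eq:array}
(\{\theta_i\}_{i=0}^d;\ \{\Tb_i\}_{i=0}^d;\ \{\rho_i\}_{i=0}^d).
\end{equation}
Two bidiagonal pairs $A,\,A^*$ and $B,\,B^*$ are {\it isomorphic} if $B=\mu A\mu^{-1}$ and $B^*=\mu A^*\mu^{-1}$ for some linear bijection $\mu$ between their underlying spaces.
\end{definition}

Such a bijection preserves standard orderings, so isomorphic pairs have the same parameter array.

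\section{Lefschetz gradings}

This section contains two classical facts about a single linear transformation $C:V\to V$.

\begin{definition}
\rm
A {\it Lefschetz grading} for $C$ is a sequence $\{V_i\}_{i=0}^d$ of subspaces, possibly zero, such that $V=V_0\oplus\cdots\oplus V_d$, $CV_i\subseteq V_{i+1}$ for $0\le i\le d$, and $C^{d-2i}:V_i\to V_{d-i}$ is bijective for $0\le i\le d/2$.
\end{definition}

If $V_0\neq0$, then $C^dV_0\neq0$, and therefore
\begin{equation}
\label{eq:nonzero}
C^{d-i}V_i\neq0\qquad(0\le i\le d).
\end{equation}

\begin{lemma}
\label{lem:flag}
For a Lefschetz grading $\{V_i\}_{i=0}^d$, each sum $V_i+\cdots+V_d$ is determined by $C$, $d$, and $i$.
\end{lemma}

\begin{pf}
We use induction on $d$. The case $i=0$ is trivial, so let $d\ge1$. Then
\[
\ker C^d=V_1+\cdots+V_d,\qquad C^dV=V_d,
\]
which settles $i=d$. Let $0<i<d$. The images of $V_1,\ldots,V_{d-1}$ in $\ker C^d/C^dV$ form a Lefschetz grading for the map induced by $C$. By induction the image of $V_i+\cdots+V_{d-1}$ is determined, and its preimage is $V_i+\cdots+V_d$.
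\end{pf}

\begin{lemma}
\label{lem:basis}
Let $V=V_0\oplus\cdots\oplus V_d$ and $\rho_i=\dim V_i$. Then $\{V_i\}_{i=0}^d$ is a Lefschetz grading for $C$ if and only if
\begin{equation}
\label{eq:shape}
\rho_i=\rho_{d-i}\quad(0\le i\le d),\qquad \rho_i\le\rho_{i+1}\quad(0\le i<d/2),
\end{equation}
and the spaces $V_i$ have bases $\{e_{i,s}\}_{s=1}^{\rho_i}$ with
\begin{equation}
\label{eq:basis}
Ce_{i,s}=e_{i+1,s}\qquad(0\le i\le d,\ 1\le s\le\rho_i).
\end{equation}
Here $e_{i+1,s}$ means $0$ if $i=d$ or $s>\rho_{i+1}$.
\end{lemma}

\begin{pf}
$(\Longleftarrow)$: For $i\le j\le d-i$ we have $\rho_j\ge\rho_i=\rho_{d-i}$. So $C^{d-2i}$ takes the basis of $V_i$ to the basis of $V_{d-i}$.

$(\Longrightarrow)$: The bijections give $\rho_i=\rho_{d-i}$ and show that $C$ is injective on $V_i$ for $i<d/2$. This proves (\ref{eq:shape}). We find the bases by induction on $d$. The composite of $C^i:V_0\to V_i$ and $C^{d-i}:V_i\to V_d$ is bijective. Hence $C^i$ is injective on $V_0$, and
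\[
V_i=C^iV_0\oplus V_i',\qquad\text{where } V_i'=V_i\cap\ker C^{d-i}.
\]
Choose a basis $\{e_{0,s}\}$ of $V_0$ and put $e_{i,s}=C^ie_{0,s}$ for $s\le\rho_0$. Since $V_0'=V_d'=0$, this suffices if $d\le1$. Let $d\ge2$. The map $C$ sends $C^iV_0$ into $C^{i+1}V_0$ and $V_i'$ into $V_{i+1}'$, so each bijection $C^{d-2i}:V_i\to V_{d-i}$ restricts to a bijection $V_i'\to V_{d-i}'$. Thus $V_1',\ldots,V_{d-1}'$ is a Lefschetz grading for the restriction of $C$ to their sum. Induction supplies bases of these spaces, which we number starting from $s=\rho_0+1$.
\end{pf}

\section{The main theorem}

We now state the classification. For $\K$ algebraically closed of characteristic zero, it is \cite[Theorem 5.1]{FN13}.

\begin{theorem}
\label{thm:class}
Fix $d\ge0$, and for $0\le i\le d$ let $\theta_i,\Tb_i\in\K$ and $\rho_i\in\mathbb Z$. The sequence {\rm(\ref{eq:array})} is the parameter array of some bidiagonal pair over $\K$ exactly when it has the following properties.
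\begin{enumerate}
\item[\rm(i)] $\theta_0,\ldots,\theta_d$ are distinct, and so are $\Tb_0,\ldots,\Tb_d$.
\item[\rm(ii)] For some $b\in\K$,
\[
\frac{\theta_{i+1}-\theta_i}{\theta_i-\theta_{i-1}}=b=\frac{\Tb_i-\Tb_{i-1}}{\Tb_{i+1}-\Tb_i}\qquad(1\le i\le d-1).
\]
\item[\rm(iii)] Every $\rho_i$ is a positive integer.
\item[\rm(iv)] $\rho_i=\rho_{d-i}$ \quad $(0\le i\le d)$.
\item[\rm(v)] $\rho_i\le\rho_{i+1}$ \quad $(0\le i<d/2)$.
\end{enumerate}
Any two bidiagonal pairs with this parameter array are isomorphic.
\end{theorem}

\begin{note}
\label{note:main}
\rm
In \cite{FN13} the $\rho_i$ are taken in $\K$, which in characteristic zero makes no difference because of (iii). Condition (ii) is empty for $d\le1$. For $d\ge2$ the scalar $b$ is called the {\it base}. It may be a root of unity other than $1$: if $b$ has multiplicative order greater than $d$, then $\theta_i=b^i$ and $\Tb_i=b^{-i}$ satisfy (i) and (ii).
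\end{note}

\section{Preliminaries}

In this section we restate Definition \ref{def:bidiag} in terms of the commutator, prove Lemma \ref{lem:welldef}, and obtain a formula for $A^*$.

\begin{lemma}
\label{lem:raise}
Let $X,Y$ be linear transformations of $V$, where $X$ is diagonalizable with eigenspaces $\{U_i\}_{i=0}^n$. Then $YU_i\subseteq U_i+U_{i+1}$ if and only if $[X,Y]U_i\subseteq U_{i+1}$.
\end{lemma}

\begin{pf}
Let $\lambda$ be the eigenvalue of $X$ on $U_i$. For $u\in U_i$ we have $[X,Y]u=(X-\lambda I)Yu$. The map $X-\lambda I$ is zero on $U_i$ and is a nonzero scalar on every other eigenspace.
\end{pf}

Applying this to $(X,Y)=(A,A^*)$ and to $(X,Y)=(A^*,A)$ gives the following.

\begin{corollary}
\label{cor:two}
Conditions {\rm(i), (ii)} of Definition \ref{def:bidiag} hold if and only if $\{V_i\}_{i=0}^d$ and $\{V_i^*\}_{i=0}^{\delta}$ are both Lefschetz gradings for $C=[A,A^*]$.
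\end{corollary}

\begin{pf}[Proof of Lemma \ref{lem:welldef}]
By Corollary \ref{cor:two} and (\ref{eq:nonzero}), we have $C^d\neq0=C^{d+1}$ and $C^{\delta}\neq0=C^{\delta+1}$. So $d=\delta$. Now Lemma \ref{lem:flag} gives
\begin{equation}
\label{eq:flag}
V_i+\cdots+V_d=V_i^*+\cdots+V_d^*\qquad(0\le i\le d),
\end{equation}
and hence $\dim V_i=\dim V_i^*$. For $i<d$ we have $0\neq CV_i\subseteq V_{i+1}$. So by Lemma \ref{lem:raise}, $V_{i+1}$ comes directly after $V_i$ in every standard ordering. The same applies to the $V_i^*$.
\end{pf}

\begin{lemma}
\label{lem:form}
Let $A,\,A^*$ be a bidiagonal pair with parameter array {\rm(\ref{eq:array})}. For $0\le i\le d$ and $v\in V_i$,
\begin{equation}
\label{eq:form}
Av=\theta_iv,\qquad A^*v=\Tb_iv+\frac{Cv}{\theta_{i+1}-\theta_i},
\end{equation}
where the last term is omitted if $i=d$.
\end{lemma}

\begin{pf}
Put $u=(A^*-\Tb_iI)v$. By (\ref{eq:flag}), $v\in V_i^*+\cdots+V_d^*$, so $u$ lies in $V_{i+1}^*+\cdots+V_d^*=V_{i+1}+\cdots+V_d$. It also lies in $V_i+V_{i+1}$, so $u\in V_{i+1}$. If $i=d$ then $u=0$. Otherwise $Cv=(A-\theta_iI)u=(\theta_{i+1}-\theta_i)u$.
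\end{pf}

\section{The transformations $P_i$}

In this section we decide when the formulas (\ref{eq:form}) define a bidiagonal pair. The following assumption is in force throughout the section.

\begin{assumption}
\label{assume}
\rm
We are given a linear transformation $C:V\to V$, a Lefschetz grading $\{V_i\}_{i=0}^d$ for $C$ with all $V_i\neq0$, and scalars $\theta_i,\Tb_i$ satisfying Theorem \ref{thm:class}(i). The maps $A,\,A^*$ are defined by (\ref{eq:form}).
\end{assumption}

Then $A$ is diagonalizable with eigenspaces $V_i$. Also $[A,A^*]=C$, since for $v\in V_i$ we have $[A,A^*]v=(A-\theta_iI)A^*v=Cv$. Define nonzero scalars
\[
\varphi_{i,k}=(\Tb_i-\Tb_{i+k})(\theta_{i+k}-\theta_{i+k-1})\qquad(i\ge0,\ k\ge1,\ i+k\le d),
\]
and put
\[
P_i=\sum_{k=0}^{d-i}\frac{C^k}{\varphi_{i,1}\varphi_{i,2}\cdots\varphi_{i,k}}\qquad(0\le i\le d).
\]
The term for $k=0$ is $I$ and $C$ is nilpotent, so $P_i$ is invertible.

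\begin{lemma}
\label{lem:eigen}
The map $A^*$ is diagonalizable with eigenvalues $\Tb_0,\ldots,\Tb_d$. Its eigenspace for $\Tb_i$ is $V_i^*=P_iV_i$.
\end{lemma}

\begin{pf}
Let $v\in V_i$, and let $w_k=C^kv/(\varphi_{i,1}\cdots\varphi_{i,k})\in V_{i+k}$ be the $k$th term of $P_iv$. For $k<d-i$ we have $Cw_k=\varphi_{i,k+1}w_{k+1}$. So (\ref{eq:form}) gives
\[
(A^*-\Tb_iI)w_k=(\Tb_{i+k}-\Tb_i)w_k-(\Tb_{i+k+1}-\Tb_i)w_{k+1}\qquad(0\le k\le d-i),
\]
with the last term omitted for $k=d-i$. The sum over $k$ telescopes to $0$, so $A^*P_iv=\Tb_iP_iv$. The nonzero subspaces $P_iV_i$ thus lie in distinct eigenspaces of $A^*$. Their dimensions add up to $\dim V$, and the result follows.
\end{pf}

\begin{lemma}
\label{lem:key}
The maps $A,\,A^*$ form a bidiagonal pair with standard orderings $\{V_i\}_{i=0}^d$ and $\{V_i^*\}_{i=0}^d$ if and only if
\begin{equation}
\label{eq:key}
\varphi_{i,k}=\varphi_{0,k}\qquad(i\ge0,\ k\ge1,\ i+k\le d).
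\end{equation}
\end{lemma}

\begin{pf}
$(\Longrightarrow)$: Let $i<d$, and use (\ref{eq:nonzero}) to choose $v\in V_i$ with $C^{d-i}v\neq0$. By Corollary \ref{cor:two}, $CV_i^*\subseteq V_{i+1}^*$. So $CP_iv=P_{i+1}u$ for some $u\in V_{i+1}$. Comparing components in $V_{i+1}$ gives $u=Cv$. Comparing components in $V_{i+k+1}$, which are multiples of $C^{k+1}v\neq0$, then gives
\[
\varphi_{i,1}\cdots\varphi_{i,k}=\varphi_{i+1,1}\cdots\varphi_{i+1,k}\qquad(1\le k\le d-i-1).
\]
Hence $\varphi_{i,k}=\varphi_{i+1,k}$ for these $k$, which proves (\ref{eq:key}).

$(\Longleftarrow)$: By (\ref{eq:key}), and since $C^kV_i=0$ for $k>d-i$, the maps $P_i$ and $P_0$ agree on $V_i$. So $V_i^*=P_0V_i$ for all $i$. As $P_0$ is invertible and commutes with $C$, the sequence $\{V_i^*\}_{i=0}^d$ is again a Lefschetz grading for $C$. Now apply Corollary \ref{cor:two}.
\end{pf}

\begin{lemma}
\label{lem:scalars}
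Condition {\rm(\ref{eq:key})} is equivalent to Theorem \ref{thm:class}{\rm(ii)}.
\end{lemma}

\begin{pf}
Both hold if $d\le1$, so let $d\ge2$. For $1\le i\le d$ put $a_i=\theta_i-\theta_{i-1}$ and $a_i^*=\Tb_{i-1}-\Tb_i$. The two ratios in Theorem \ref{thm:class}(ii) are $a_{i+1}/a_i$ and $a_i^*/a_{i+1}^*$, and
\[
\varphi_{i,k}=(a_{i+1}^*+\cdots+a_{i+k}^*)\,a_{i+k}.
\]
If all the ratios equal $b$, then increasing $i$ by $1$ divides the first factor by $b$ and multiplies the second by $b$. This gives (\ref{eq:key}). Conversely, assume (\ref{eq:key}) and let $1\le i\le d-1$. The equation $\varphi_{i-1,1}=\varphi_{i,1}$ reads $a_i^*a_i=a_{i+1}^*a_{i+1}$. Therefore
\[
\frac{a_{i+1}}{a_i}=\frac{a_i^*}{a_{i+1}^*}=\frac{\varphi_{i-1,2}}{\varphi_{i,1}}-1=\frac{\varphi_{0,2}}{\varphi_{0,1}}-1,
\]
and the right side does not depend on $i$.
\end{pf}

\section{The proof of the classification theorem}

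It remains to put the lemmas together.

\begin{pf}[Proof of Theorem \ref{thm:class}]
$(\Longrightarrow)$: Let $A,\,A^*$ be a bidiagonal pair with parameter array (\ref{eq:array}). Conditions (i) and (iii) hold by the definition of the array. Conditions (iv) and (v) follow from Corollary \ref{cor:two} and Lemma \ref{lem:basis}. By Lemma \ref{lem:form} the pair is as in Assumption \ref{assume}, so Lemmas \ref{lem:key} and \ref{lem:scalars} give (ii).

$(\Longleftarrow)$: Assume (i)--(v). Let $V_i$ be a vector space with basis $\{e_{i,s}\}_{s=1}^{\rho_i}$, and define $C$ on $V=V_0\oplus\cdots\oplus V_d$ by (\ref{eq:basis}). By Lemma \ref{lem:basis}, $\{V_i\}_{i=0}^d$ is a Lefschetz grading for $C$. Define $A,\,A^*$ by (\ref{eq:form}), so that Assumption \ref{assume} holds. By Lemmas \ref{lem:eigen}--\ref{lem:scalars}, this is a bidiagonal pair with parameter array (\ref{eq:array}).

Uniqueness: By Lemmas \ref{lem:basis} and \ref{lem:form}, the space underlying any bidiagonal pair with parameter array (\ref{eq:array}) has a basis $\{e_{i,s}\mid 0\le i\le d,\ 1\le s\le\rho_i\}$ in which
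\[
Ae_{i,s}=\theta_ie_{i,s},\qquad A^*e_{i,s}=\Tb_ie_{i,s}+\frac{e_{i+1,s}}{\theta_{i+1}-\theta_i},
\]
the last term being omitted if $i=d$ or $s>\rho_{i+1}$. These formulas involve only the array. So for two such pairs, the linear map that matches their bases is an isomorphism.
\end{pf}

\section{Closing remarks}

We end with two remarks that connect the proof with earlier work. In both, $d\ge2$ and $b$ is the base.

The formula in the proof of Lemma \ref{lem:scalars} gives $\varphi_{0,k}=\varphi_{0,1}(1+b+\cdots+b^{k-1})$. So $P_0$ is the $b$-exponential series in $C/\varphi_{0,1}$, truncated after degree $d$. For the equitable pair $y,z$ of $\uq$, it is the operator $\exp_q(n_x)$ of \cite[Section 5]{ITW06}. The truncation explains why roots of unity and positive characteristic cause no difficulty. Only the sums $1+b+\cdots+b^{k-1}$ with $1\le k\le d$ occur in the denominators, and these are nonzero because the eigenvalues are distinct.

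The quadratic relation \cite[Theorem 5.3]{FN13}, on which the original proof depends, can now be recovered from the classification. By Theorem \ref{thm:class}(ii), the scalars $\alpha=\Tb_i-b\Tb_{i+1}$ and $\alpha^*=\theta_{i+1}-b\theta_i$ do not depend on $i$. By (\ref{eq:form}), the map $AA^*-bA^*A-\alpha A-\alpha^*A^*$ acts on $V_i$ as the scalar
\[
\gamma_i=(1-b)\theta_i\Tb_i-\alpha\theta_i-\alpha^*\Tb_i .
\]
For $i<d$, substituting for $\alpha,\alpha^*$ shows that $\gamma_i$ and $\gamma_{i+1}$ both equal $b\theta_i\Tb_{i+1}-\theta_{i+1}\Tb_i$. So this map is a scalar multiple of $I$. The correspondence with $\SL$- and $\uq$-modules \cite[Theorems 5.10, 5.11]{FN13} is a separate result, which we have neither used nor reproved.

\end{document}
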